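\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\title[Rudin--Shapiro and Baum--Sweet numbers]{The irrationality exponent of the Rudin--Shapiro and Baum--Sweet numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J82, 11B85, 11J61, 41A21}

\begin{document}

\begin{abstract}
We prove that the Rudin--Shapiro and Baum--Sweet real numbers have irrationality exponent $2$ in every integer base. The proof is effective: it bounds their distance to a fraction $p/q$ from below by $q^{-2}\exp(-C(\log q)^{3/4}(\log\log q)^{1/4})$. The same bound holds for the uncountably many numbers obtained by inserting arbitrary signs in the Rudin--Shapiro recursion.

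These results come from a comparison between the rational approximations of a Laurent series and those of its values. It applies to a class of systems of Mahler type of rank two, whose matrices may vary from one step to the next. When the matrix is fixed, the series and its values have the same exponent.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview}

The irrationality exponent $\mu(\xi)$ of an irrational real number $\xi$ is the supremum of the numbers $\mu$ for which $|\xi-p/q|<q^{-\mu}$ has infinitely many rational solutions. It is at least $2$, with equality for almost all $\xi$. It is rarely known for a number that is given by its digits, even when a finite automaton produces them.

Four classical automatic sequences have served as test cases: the Thue--Morse, paperfolding, Rudin--Shapiro and Baum--Sweet sequences. Adamczewski and Rivoal \cite{AR09} gave upper bounds for the exponents of the four corresponding families of real numbers. The exact value was later shown to be $2$ for the first family by Bugeaud \cite{Bug11}, and for the second by Guo, Wu and Wen \cite{GWW14}. This leaves the following question.

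\begin{question}\label{q:main}
What are the irrationality exponents of the Rudin--Shapiro and Baum--Sweet numbers?
\end{question}

The two solved cases depend on a functional equation of order one, relating the generating series $f(z)$ to $f(z^2)$. Such an equation turns a single Pad\'e approximant of $f$ into infinitely many good rational approximations of $f(1/b)$. The Rudin--Shapiro and Baum--Sweet series satisfy equations of order two, and this mechanism is no longer available.

We show that the answer to Question~\ref{q:main} is again $2$.

\subsection{The main result}

Write $j=\sum_i j_i2^i$ for the binary expansion of an integer $j\ge0$.

\begin{defi}[Rudin--Shapiro and Baum--Sweet sequences]
Given signs $\eps=(\eps_0,\eps_1,\dots)$ with $\eps_i=\pm1$, put
\[
r_\eps(j)=\prod_{i\ge0}\eps_i^{\,j_i}(-1)^{j_ij_{i+1}}.
\]
The \emph{Rudin--Shapiro sequence} is the case in which every $\eps_i$ is $1$. The \emph{Baum--Sweet sequence} is defined by $s(0)=1$, $s(2j+1)=s(4j)=s(j)$ and $s(4j+2)=0$.
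\end{defi}

For integers $b\ge2$ and $q\ge1$, we set
\[
\Psi_b(q)=\lambda^{3/4}(\log\lambda)^{1/4},\qquad\text{where}\quad \lambda=\max\Bigl\{2,\frac{\log q}{\log b}\Bigr\}.
\]

\begin{thm}[Effective irrationality measure]\label{thm:main}
There is an effectively computable absolute constant $C$ with the following property. Let $b\ge2$ be an integer, and let $\xi$ be one of the numbers
\[
\sum_{j\ge0}\frac{r_\eps(j)}{b^{j+1}}\quad(\eps\text{ arbitrary}),\qquad\qquad \sum_{j\ge0}\frac{s(j)}{b^{j+1}}.
\]
Then, for all integers $p$ and $q\ge1$,
\[
\Bigl|\xi-\frac pq\Bigr|\ \ge\ q^{-2}\,b^{-C\Psi_b(q)}.
\]
In particular, $\mu(\xi)=2$.
\end{thm}

The proof is completed in Section~\ref{sec:sequences}. Writing the Rudin--Shapiro sequence with the digits $0$ and $1$ changes $\xi$ by a rational affine map, so that number has exponent $2$ as well. As $\eps$ varies, the theorem covers uncountably many numbers. All but countably many of them are therefore neither automatic nor Mahler numbers.

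\subsection{From series to numbers}

Theorem~\ref{thm:main} follows from a general comparison result. Its hypotheses involve two notions.

\begin{defi}[Type of a Laurent series]
Let $\K$ be a field, $\rho\ge1$ a real number and $c\ge0$ an integer. A series $F\in\K((1/x))$ has \emph{type $(\rho,c)$} over $\K$ if
\[
\deg(QF-P)\ge-\rho\deg Q-c\qquad\text{for all }P,Q\in\K[x]\text{ with }Q\ne0.
\]
The \emph{exponent} $\mu(F)$ is the infimum of $1+\rho$ over all types $(\rho,c)$ of $F$.
\end{defi}

A series has type $(1,c)$ exactly when it is irrational and the partial quotients $a_1,a_2,\dots$ of its continued fraction have degree at most $c$.

\begin{defi}[Ramified system]\label{def:system}
Let $k\ge2$ and $h\ge1$ be integers. A \emph{ramified system} of radix $k$ and height at most $h$ consists of series $U_n,V_n\in x^{-1}\Z[[1/x]]$ and matrices $A_n$, for $n\ge0$, such that
\begin{equation}\label{eq:system}
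\begin{pmatrix}U_n(x)\\V_n(x)\end{pmatrix}
=A_n(x)\begin{pmatrix}U_{n+1}(x^k)\\V_{n+1}(x^k)\end{pmatrix},
\qquad
A_n=\begin{pmatrix}\alpha_n&x\beta_n\\ \gamma_n&x\delta_n\end{pmatrix},
\end{equation}
with $\alpha_n,\beta_n,\gamma_n,\delta_n\in\Z[x]$, and such that
\begin{itemize}
\item the entries of $A_n$ have degree less than $k$, and $\det A_n$ is a nonzero polynomial;
\item $\alpha_n(0)=\pm1$ and $\beta_n(0)\ne0$;
\item the coefficients of $U_n$, of $V_n$ and of the entries of $A_n$ have absolute value at most $h$.
\end{itemize}
The system is \emph{stationary} if $U_n$, $V_n$ and $A_n$ do not depend on $n$.
\end{defi}

The next two theorems are proved in Section~\ref{sec:comparison}.

\begin{thm}[Comparison theorem]\label{thm:comparison}
Consider a ramified system in which every $U_n$ has type $(\rho,c)$ over $\Q$. There is an effectively computable constant $C=C(k,h,\rho,c)$ such that, for all integers $b\ge2$, $p$ and $q\ge1$,
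\[
\Bigl|U_0(b)-\frac pq\Bigr|\ \ge\ q^{-1-\rho}\,b^{-C\Psi_b(q)}.
\]
\end{thm}

\begin{thm}[Equality of exponents]\label{thm:equality}
Consider a stationary ramified system, write $U=U_0$, and assume that $\mu(U)$ is finite. Then $U(b)$ is irrational and $\mu(U(b))=\mu(U)$ for every integer $b\ge2$.
\end{thm}

\subsection{The method}

Iterating \eqref{eq:system} gives $U_0(b)=u_nU_n(B)+v_nV_n(B)$, where $B=b^{k^n}$ and the integers $u_n,v_n$ have size roughly at most $B$. We replace these integers by variables $X,Y$, and approximate the series $XU_n+YV_n$.

Its exact Pad\'e approximants of degree $M$ have degree about $M$ in $(X,Y)$, which is too costly once $u_n$ and $v_n$ are substituted. Giving up $O(\sqrt M)$ orders of contact lowers this degree to $O(\sqrt M)$. Two such approximants are independent as polynomials, because setting $Y=0$ recovers $U_n$, whose type is known.

The main point is that they stay independent at the integer point $(u_n,v_n,B)$. The shape of the matrices $A_n$ makes $v_n/u_n$ behave like a series in fractional powers of $B$ with denominators $k,k^2,k^3,\dots$. An algebraic equation of small degree cannot have such a root. Theorem~\ref{thm:zero} turns this observation into an explicit zero estimate.

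\subsection{Previous work}

Adamczewski and Cassaigne \cite{AC06} proved that irrational automatic numbers have finite irrationality exponent. For a recent and general Liouville-type inequality for values of Mahler functions, see Adamczewski and Faverjon \cite{AF26}. The bounds of \cite{AR09} for the four classical families come from explicit Pad\'e and Pad\'e-type approximants.

The method of \cite{Bug11} was developed by Bugeaud, Han, Wen and Yao \cite{BHWY16} for equations $f(z)=R_1(z)+R_2(z)f(z^k)$ with rational $R_1,R_2$. They obtain exponent $2$ for large classes of numbers by reducing Hankel determinants modulo a prime, and our use of reduction modulo $2$ follows theirs. For homogeneous equations of order one, Badziahin \cite{Bad19} expressed the exponent of the values through the continued fraction of the series. Theorem~\ref{thm:equality} is a counterpart of his formula in rank two. Badziahin and Zorin \cite{BZ20} proved the lower bound $q^{-2}\exp(-C\sqrt{\log q\log\log q})$ for a class of infinite products that includes the Thue--Morse series. We know of no earlier determination of the exponents in Theorem~\ref{thm:main}.

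In characteristic two, the Baum--Sweet series is the cubic series with bounded partial quotients discovered in \cite{BS76}, and we use that theorem. The Hankel determinants modulo $2$ of the Rudin--Shapiro sequence were studied by Han \cite{Han16}, and its linear complexity by M\'erai and Winterhof \cite{MW18}. Variants of this sequence indexed by an infinite choice of signs occur in the work of Mend\`es France and Tenenbaum \cite{MT81}. To handle all signs at once we differentiate a rational approximation, a technique due to Osgood \cite{Osg75} in positive characteristic.

Approximants that depend polynomially on auxiliary variables are a form of Chudnovsky's graded Pad\'e approximations \cite{Chu84}. Fischler and Rivoal \cite{FR23} used these to obtain exponent $2$ for irrational values of $E$-functions. In that setting the non-vanishing comes from a differential equation. Exponents with unbounded denominators are a known feature of Mahler systems, see Roques \cite{Roq21}. Here they supply the non-vanishing.

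\subsection{Organization of the text}

Section~\ref{sec:zero} contains the zero estimate, and Section~\ref{sec:pade} constructs the approximants. They are combined in Section~\ref{sec:comparison}. Section~\ref{sec:sequences} checks the hypotheses for the Rudin--Shapiro and Baum--Sweet series. Section~\ref{sec:discussion} gives an example on the limits of the comparison, and two questions.

\subsection{Basic notation}

The degree of a series in $\K((1/x))$ is the largest exponent of $x$ that occurs in it, and $\deg0=-\infty$. The \emph{length} $L(P)$ of a polynomial with integer coefficients, in any number of variables, is the sum of the absolute values of its coefficients. It is subadditive and submultiplicative. A \emph{form of degree $D$} is an element of $\Z[X,Y,x]$ that is homogeneous of degree $D$ in $(X,Y)$.

\section{A zero estimate}\label{sec:zero}

In this section we fix a ramified system and an integer $b\ge2$. Put $b_n=b^{k^n}$, and define row vectors of integers by
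\[
(u_0,v_0)=(1,0),\qquad (u_{n+1},v_{n+1})=(u_n,v_n)\,A_n(b_n).
\]
Our goal is the following statement. It places no restriction on the degree in $x$.

\begin{thm}[Zero estimate]\label{thm:zero}
Let $\Delta$ be a nonzero form of degree $E$. Let $n>j\ge1$ be integers such that
\[
k^j>E\qquad\text{and}\qquad b_{n-j-1}>(2kh)^{jE}L(\Delta).
\]
Then $\Delta(u_n,v_n,b_n)\ne0$.
\end{thm}

We first record the elementary properties of the vectors $(u_n,v_n)$.

\begin{lemma}\label{lem:orbit}
For every $n\ge0$:
\begin{enumerate}
\item[(a)] $U_0(b)=u_nU_n(b_n)+v_nV_n(b_n)$;
\item[(b)] $\max\{|u_n|,|v_n|\}\le(4h)^nb_n$;
\item[(c)] $b_n$ divides $v_{n+1}$, and $u_n\equiv\pm1\pmod b$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the series converge for $|x|>1$, so (a) follows from \eqref{eq:system} by induction. The entries of $A_i(b_i)$ have absolute value at most $2hb_i^{k-1}$, and $\prod_{i<n}b_i^{k-1}\le b_n$. This gives (b). The second column of $A_n(b_n)$ is divisible by $b_n$, hence so is $v_{n+1}$. In particular $b$ divides every $v_n$, and $u_{n+1}\equiv\alpha_n(0)u_n\pmod b$. This gives (c).
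\end{proof}

The next lemma explains the name of the systems.

\begin{lemma}[Ramification]\label{lem:ramification}
Let $\Delta$ be a nonzero form of degree $E$, and let $m\ge0$ and $j\ge1$, with $k^j>E$. Put
\[
\Pi(w)=A_m(w)A_{m+1}(w^k)\cdots A_{m+j-1}(w^{k^{j-1}}).
\]
There are an integer $e\ge0$ and a polynomial $G\in\Z[X,Y,w]$ such that
\[
\Delta\bigl((X,Y)\Pi(w),\,w^{k^j}\bigr)=w^e\,G(X,Y,w)\qquad\text{and}\qquad G(1,0,0)\ne0.
\]
\end{lemma}

\begin{proof}
Since $\det\Pi\ne0$, the left-hand side is a nonzero polynomial, homogeneous of degree $E$ in $(X,Y)$. Let $w^e$ be the largest power of $w$ that divides it, and let $G$ be the quotient. Then $G(1,Y,0)$ is a nonzero polynomial in $Y$. Suppose that it vanishes at $Y=0$.

We work in the algebraically closed field of Puiseux series in $w$ over $\C$. Put $w_i=w^{k^i}$ and $x=w_j$, and normalize the valuation by $\ord x=1$. The coefficients of $G(1,Y,w)$, as a polynomial in $Y$, have nonnegative valuation. At least one has valuation zero, and the constant coefficient has positive or infinite valuation. By the Newton polygon, there is a root $t_0$ with $\ord t_0>0$, possibly $t_0=0$.

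For $0\le i<j$, define
\[
t_{i+1}=w_i\,\frac{\beta_{m+i}(w_i)+t_i\,\delta_{m+i}(w_i)}{\alpha_{m+i}(w_i)+t_i\,\gamma_{m+i}(w_i)}.
\]
If $\ord t_i>0$, the numerator and the denominator of the fraction have valuation zero, because $\alpha_{m+i}(0)$ and $\beta_{m+i}(0)$ are nonzero. By induction, all the $t_i$ are defined, and
\begin{equation}\label{eq:orders}
\ord t_{i+1}=\ord w_i=k^{-(j-i)}.
\end{equation}
Moreover, $(1,t_i)A_{m+i}(w_i)$ is a nonzero multiple of $(1,t_{i+1})$. Thus $(1,t_0)\Pi(w)$ is a nonzero multiple of $(1,t_j)$, and $\Delta(1,t_j,x)=0$.

The polynomial $\Delta(1,Y,x)$ is nonzero. The field $\LL=\C((x))(t_j)$ therefore has some degree $d\le E$ over $\C((x))$. By Puiseux's theorem, $\LL=\C((x^{1/d}))$.

Suppose that $t_{i+1}\in\LL$ for some $0\le i<j$. By \eqref{eq:orders}, $k^{j-i}$ divides $d$. Since $w_i$ is a $k^{j-i}$-th root of $x$, it lies in $\LL$. Hence $A_{m+i}(w_i)$ is an invertible matrix over $\LL$. As $(1,t_i)$ is proportional to $(1,t_{i+1})A_{m+i}(w_i)^{-1}$, we get $t_i\in\LL$.

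Starting from $t_j\in\LL$, we apply this for $i=j-1,\dots,0$. The last step shows that $k^j$ divides $d$, which contradicts $d\le E<k^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Apply Lemma~\ref{lem:ramification} with $m=n-j\ge1$. We have $(u_n,v_n)=(u_m,v_m)\Pi(b_m)$, and so
\[
\Delta(u_n,v_n,b_n)=b_m^e\,G(u_m,v_m,b_m).
\]
Each entry of each $A_i$ has length at most $kh$. The two coordinates of $(X,Y)\Pi(w)$ thus have length at most $(2kh)^j$, and
\[
0<|G(1,0,0)|\le L(G)\le(2kh)^{jE}L(\Delta)<b_{m-1}.
\]
By Lemma~\ref{lem:orbit}(c), $b_{m-1}$ divides $v_m$. It also divides $b_m$. Therefore
\[
G(u_m,v_m,b_m)\equiv G(1,0,0)\,u_m^E\pmod{b_{m-1}}.
\]
Since $u_m$ is prime to $b$, this residue class is nonzero.
\end{proof}

\section{Graded approximants}\label{sec:pade}

Let $U,V\in x^{-1}\Z[[1/x]]$ have coefficients of absolute value at most $h$. We construct two independent approximants of
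\[
F=XU+YV.
\]

\subsection{Existence}

We use Siegel's lemma in the following form \cite[Lem.~2.9.1]{BG06}. A system of $R$ homogeneous linear equations in $N>R$ unknowns, with integer coefficients of absolute value at most $h$, has a nonzero integer solution whose entries have absolute value at most $(hN)^{R/(N-R)}$.

For an integer $D\ge3$, put $\Lambda_D=(hD^3)^{D+3}$.

\begin{lemma}\label{lem:siegel}
Let $D$ and $M$ be integers with $3\le D<M\le D^2/2$. There are a nonzero form $Q$ of degree $D$ and a form $P$ of degree $D+1$ such that
\[
\deg_xQ\le M,\qquad \deg_x(QF-P)<D-M,\qquad L(Q)\le\Lambda_D,\qquad L(P)\le hD^2\Lambda_D.
\]
Moreover, the coefficient of each power of $x$ in $QF-P$ has length at most $2h\Lambda_D$.
\end{lemma}

\begin{proof}
A form $Q$ of degree $D$ with $\deg_xQ\le M$ has $N=(D+1)(M+1)\le D^3$ coefficients. We require the coefficients of $x^{-1},\dots,x^{-(M-D)}$ in $QF$ to vanish. Each is homogeneous of degree $D+1$ in $(X,Y)$. This gives $R=(D+2)(M-D)$ linear equations, whose coefficients are zero or coefficients of $U$ or $V$. We have
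\[
N-R=D^2+3D+1-M\ge M,\qquad\text{so}\qquad \frac R{N-R}\le D+2.
\]
Siegel's lemma provides $Q\ne0$ with $L(Q)\le N(hN)^{D+2}\le\Lambda_D$.

Let $P$ be the polynomial part of $QF$ with respect to $x$. The coefficient of each power of $x$ in $QF$ has length at most $2hL(Q)$. At most $M\le D^2/2$ of these coefficients occur in $P$. The remaining bounds follow.
\end{proof}

\subsection{Independence}

The type of a series can be bounded by reducing its coefficients.

\begin{lemma}[Specialization]\label{lem:special}
Let $\mathcal O$ be a discrete valuation ring, and let $\Phi\in\mathcal O[[1/x]]$. If the reduction $\overline\Phi$ has type $(\rho,c)$ over the residue field, then $\Phi$ has type $(\rho,c)$ over the fraction field.
\end{lemma}

\begin{proof}
Let $P$ and $Q\ne0$ be polynomials over the fraction field. After scaling both, $Q\in\mathcal O[x]$ and $\overline Q\ne0$. If $\deg(Q\Phi-P)\ge0$, there is nothing to prove. Otherwise $P$ is the polynomial part of $Q\Phi$, so $P\in\mathcal O[x]$, and
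\[
\deg(Q\Phi-P)\ge\deg(\overline Q\,\overline\Phi-\overline P)\ge-\rho\deg\overline Q-c\ge-\rho\deg Q-c.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:independent}
Assume that $U$ has type $(\rho,c)$ over $\Q$. Let $D,M_1,M_2$ be integers with
\begin{equation}\label{eq:parameters}
3\le D<M_1,\qquad M_2=\lceil\rho M_1\rceil+D+c\le D^2/2.
\end{equation}
For $i=1,2$, let $(P_i,Q_i)$ be given by Lemma~\ref{lem:siegel} with $M=M_i$. Then
\[
\Delta=P_1Q_2-P_2Q_1
\]
is a nonzero form of degree $2D+1$, and $L(\Delta)\le2hD^2\Lambda_D^2$.
\end{prop}

\begin{proof}
Only the non-vanishing needs proof. Set $X=1$, and regard all the forms as polynomials in $x$ over $\K=\Q(Y)$. By homogeneity, $Q_1$ and $Q_2$ remain nonzero. The series $F=U+YV$ reduces to $U$ modulo $Y$. By Lemma~\ref{lem:special}, it has type $(\rho,c)$ over $\K$.

Suppose that $\Delta=0$, and write $P_1/Q_1=P_2/Q_2=P_0/Q_0$ with $P_0,Q_0$ coprime in $\K[x]$. Then $\deg Q_0\le M_1$, and $(P_2,Q_2)$ is the product of $(P_0,Q_0)$ by a nonzero polynomial. Hence
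\[
\deg(Q_2F-P_2)\ge\deg(Q_0F-P_0)\ge-\rho M_1-c\ge D-M_2.
\]
This contradicts the choice of $(P_2,Q_2)$.
\end{proof}

\section{Series versus numbers}\label{sec:comparison}

We now evaluate the approximants, and prove Theorems~\ref{thm:comparison} and~\ref{thm:equality}.

\subsection{The irrationality measure}

\begin{prop}\label{prop:window}
There is an effectively computable constant $C_0=C_0(k,h)$ with the following property. Consider a ramified system in which every $U_n$ has type $(\rho,c)$. Let $D,M_1,M_2$ satisfy \eqref{eq:parameters}, and let $n$ satisfy
\begin{equation}\label{eq:level}
k^n\ge C_0D^2\log D.
\end{equation}
Let $b\ge2$, and put $B=b^{k^n}$ and $\xi=U_0(b)$. Then, for all integers $p,q$ with $1\le q\le B^{M_1-3D-3}$,
\[
|q\xi-p|\ge B^{-M_2-2D-1}.
\]
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:independent} to $U=U_n$ and $V=V_n$. Put $E=2D+1$, and let $j$ be the least integer with $k^j>E$. Then $k^j\le kE\le3kD$. There is an effective constant $C_1=C_1(k,h)$ such that
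\[
\log\bigl((2kh)^{jE}L(\Delta)\bigr)\le C_1D\log D
\qquad\text{and}\qquad
\log(4h\Lambda_D)\le C_1D\log D.
\]
On the other hand, \eqref{eq:level} gives
\[
k^{n-j-1}\ge\frac{k^n}{3k^2D}\ge\frac{C_0}{3k^2}\,D\log D.
\]
As $b\ge2$, we can choose $C_0$ in terms of $k$ and $h$ so that $n>j$ and the hypotheses of Theorem~\ref{thm:zero} hold. Enlarging $C_0$, we also have $4h\Lambda_D\le B$ and $(4h)^n\le2^{k^n}\le B$. By Lemma~\ref{lem:orbit}(b), it follows that $|u_n|,|v_n|\le B^2$.

Define integers
\[
p_i=P_i(u_n,v_n,B),\qquad q_i=Q_i(u_n,v_n,B)\qquad(i=1,2).
\]
Theorem~\ref{thm:zero} gives $p_1q_2-p_2q_1\ne0$. The bounds of Lemma~\ref{lem:siegel} give
\begin{equation}\label{eq:size}
|q_i|\le\Lambda_DB^{2D}B^{M_2}\le\tfrac12B^{M_2+2D+1}.
\end{equation}
By Lemma~\ref{lem:orbit}(a), the value of $Q_iF-P_i$ at $(u_n,v_n,B)$ is $q_i\xi-p_i$. Hence
\begin{equation}\label{eq:error}
|q_i\xi-p_i|\le2h\Lambda_DB^{2D+2}\sum_{l>M_1-D}B^{-l}\le\tfrac12B^{-M_1+3D+3}.
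\end{equation}

The nonzero vector $(p,q)$ cannot be proportional to both $(p_1,q_1)$ and $(p_2,q_2)$. For one of the two indices, \eqref{eq:error} thus gives
\[
1\le|qp_i-pq_i|\le q\,|q_i\xi-p_i|+|q_i|\,|q\xi-p|\le\tfrac12+|q_i|\,|q\xi-p|.
\]
We conclude by \eqref{eq:size}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Constants in this proof depend effectively on $k,h,\rho,c$, and on nothing else. Put $\xi=U_0(b)$ and $C_2=\max\{C_0,4\rho\}$. Let $\lambda\ge\lambda_0$ be a real number, where $\lambda_0\ge2$ is a large constant. Let $n$ be the least integer with $k^n\ge C_2\sqrt{\lambda\log\lambda}$, and set
\[
D=\Bigl\lceil\Bigl(\frac{\lambda}{\log\lambda}\Bigr)^{1/4}\Bigr\rceil,\qquad
M_1=\Bigl\lceil\frac{\lambda}{k^n}\Bigr\rceil+3D+3,\qquad
M_2=\lceil\rho M_1\rceil+D+c.
\]
Then
\[
M_2=\frac{\rho\lambda}{k^n}+O(D)
\qquad\text{and}\qquad
\frac{\rho\lambda}{k^n}\le\frac14\Bigl(\frac{\lambda}{\log\lambda}\Bigr)^{1/2}\le\frac{D^2}4.
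\]
Thus \eqref{eq:parameters} holds if $\lambda_0$ is large enough. For $\lambda_0$ large we also have $D^2\log D\le\sqrt{\lambda\log\lambda}$, which gives \eqref{eq:level}.

Now $b^\lambda\le B^{M_1-3D-3}$ and $k^nD=O(\lambda^{3/4}(\log\lambda)^{1/4})$. Proposition~\ref{prop:window} therefore yields a constant $C_3$ such that
\begin{equation}\label{eq:final}
|q\xi-p|\ge b^{-\rho\lambda-C_3\lambda^{3/4}(\log\lambda)^{1/4}}\qquad\text{whenever }1\le q\le b^\lambda.
\end{equation}
If $q\ge b^{\lambda_0}$, take $\lambda=\log q/\log b$ and divide by $q$. If $q<b^{\lambda_0}$, take $\lambda=\lambda_0$. The exponent of $b$ in \eqref{eq:final} is then a constant, and it is absorbed by enlarging $C$, because $\Psi_b(q)\ge1$.
\end{proof}

\subsection{Equality of exponents}

The inequality in the other direction needs no functional equation.

\begin{lemma}\label{lem:lower}
Let $U\in x^{-1}\Z[[1/x]]$ have coefficients of absolute value at most $h$ and finite exponent. Let $b\ge2$ be an integer such that $\xi=U(b)$ is irrational. Then $\mu(\xi)\ge\mu(U)$.
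\end{lemma}

\begin{proof}
We may assume that $\mu(U)>2$. Fix $1<\rho<\mu(U)-1$ and $0<\tau<1$. The series $U$ has some type, but it has type $(\rho,c)$ for no $c$. So there are $P_0,Q_0\in\Q[x]$, with $d=\deg Q_0$ arbitrarily large, such that $\deg(Q_0U-P_0)\le-\rho d$.

Put $T=\lfloor\tau d\rfloor$. Consider the polynomials $Q\in\Q[x]$ with
\begin{equation}\label{eq:space}
\deg Q\le d+T,\qquad\deg(QU-P)\le T-\rho d,
\end{equation}
where $P$ is the polynomial part of $QU$. They form a vector space containing $Q_0,xQ_0,\dots,x^TQ_0$. The linear equations that define it, in $d+T+1$ unknowns, thus have rank at most $d$. We apply Siegel's lemma to a maximal independent set of them. Since $d/(T+1)\le1/\tau$, we obtain a nonzero $Q\in\Z[x]$ that satisfies \eqref{eq:space} and
\[
L(Q)\le\Lambda:=(3hd)^{1+1/\tau}.
\]
Choose such a $Q$ of least degree. Then
\begin{equation}\label{eq:lower}
|Q(b)|\le\Lambda\,b^{(1+\tau)d},\qquad|Q(b)\xi-P(b)|\le2h\Lambda\,b^{-(\rho-\tau)d}.
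\end{equation}

For large $d$, the last bound is less than $1$. If $Q(b)=0$, the integer $P(b)$ is then zero too, and we can divide $P$ and $Q$ by $x-b$ in $\Z[x]$. The quotient $Q^*=Q/(x-b)$ satisfies \eqref{eq:space}, and $L(Q)\ge(b-1)L(Q^*)\ge L(Q^*)$. This contradicts the minimality of the degree, so $Q(b)\ne0$.

The numbers $Q(b)\xi-P(b)$ are therefore nonzero, and they tend to zero as $d\to\infty$. Since $\Lambda$ grows polynomially in $d$, \eqref{eq:lower} gives $\mu(\xi)\ge1+(\rho-\tau)/(1+\tau)$. Let $\tau\to0$ and $\rho\to\mu(U)-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Theorem~\ref{thm:comparison} applies to every type $(\rho,c)$ of $U$. Hence $U(b)$ is irrational and $\mu(U(b))\le\mu(U)$. Lemma~\ref{lem:lower} gives the reverse inequality.
\end{proof}

\section{The Rudin--Shapiro and Baum--Sweet series}\label{sec:sequences}

In this section we prove Theorem~\ref{thm:main}. For each series we exhibit a ramified system, and we bound the type by reduction modulo $2$. We will use the following remark twice. If $\ell$ is a polynomial of degree one, then $\deg(QF-P)=\deg(Q\cdot\ell F-\ell P)-1$. Consequently,
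\begin{equation}\label{eq:linear}
\text{if $\ell F$ has type $(1,c)$, then $F$ has type $(1,c+1)$.}
\end{equation}

\subsection{A family of series in characteristic two}

We write $\sigma$ for the shift that deletes the first term of a sequence. For $e=(e_0,e_1,\dots)$ with $e_i\in\F_2$, let
\[
H_e=\sum_{i\ge0}\bigl(y^{-3\cdot2^i}+e_i\,y^{-2^i}\bigr)\in\F_2((1/y)).
\]
With a prime denoting the derivative in $y$, we have
\[
H_e=y^{-3}+e_0y^{-1}+H_{\sigma e}^2,\qquad H_e'=y^{-4}+e_0y^{-2}.
\]

\begin{prop}\label{prop:char2}
Every $H_e$ has type $(1,3)$ over $\F_2$.
\end{prop}

\begin{proof}
Put $\kappa(m)=\max\{3-2m,0\}$. Let $\varphi=P/Q\in\F_2(y)$ be in lowest terms, and let $m$ be the order of vanishing of $Q$ at $y=0$. It suffices to show that
\begin{equation}\label{eq:induction}
\deg(H_e-\varphi)\ge-2\deg Q-\kappa(m).
\end{equation}
We argue by induction on $\deg Q$, for all $e$ simultaneously.

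Suppose first that $\varphi'\ne H_e'$. Then $y^{\max\{4-2m,0\}}Q^2(H_e'-\varphi')$ is a nonzero polynomial. Differentiation lowers the degree by at least one, so
\[
\deg(H_e-\varphi)\ge1+\deg(H_e'-\varphi')\ge1-2\deg Q-\max\{4-2m,0\}.
\]
This implies \eqref{eq:induction}.

Suppose now that $\varphi'=H_e'$. A rational function over $\F_2$ with zero derivative is a square, so
\[
\varphi=y^{-3}+e_0y^{-1}+\varphi_1^2
\]
for some $\varphi_1=P_1/Q_1$ in lowest terms. Let $m_1$ be the order of vanishing of $Q_1$ at $0$. At $0$, the function $\varphi$ has a pole of order $\max\{3,2m_1\}$. At every other finite point, its pole order is twice that of $\varphi_1$. Hence
\[
\deg Q=2\deg Q_1+\kappa(m_1)>\deg Q_1.
\]
In particular this case does not occur when $\deg Q=0$. The induction hypothesis gives
\[
\deg(H_e-\varphi)=2\deg(H_{\sigma e}-\varphi_1)\ge-4\deg Q_1-2\kappa(m_1)=-2\deg Q,
\]
which again implies \eqref{eq:induction}.
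\end{proof}

\subsection{The Rudin--Shapiro series}\label{subsec:rs}

Let $R_\eps(x)=\sum_{j\ge0}r_\eps(j)x^{-j-1}$.

\begin{prop}\label{prop:rs}
For every sequence of signs $\eps$:
\begin{enumerate}
\item[(a)] $R_\eps$ has type $(1,4)$ over $\Q$;
\item[(b)] there is a ramified system with $k=2$, $h=1$ and $U_0=R_\eps$, in which every $U_n$ has type $(1,4)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Write $\eps_i=(-1)^{e_i}$ and $r_\eps(j)=1-2g(j)$, with $e_i,g(j)\in\{0,1\}$. Put $S=\sum_jg(j)x^{-j-1}$. Then
\begin{equation}\label{eq:RS}
(x-1)R_\eps=1-2(x-1)S.
\end{equation}
By Lucas's congruence for binomial coefficients,
\[
g(j)\equiv\sum_i(j_ij_{i+1}+e_ij_i)\equiv\sum_i\left(\binom j{3\cdot2^i}+e_i\binom j{2^i}\right)\pmod2.
\]
Since $\sum_j\binom jm x^{-j-1}=(x-1)^{-m-1}$, the reduction of $(x-1)S$ modulo $2$ is $H_e$, with $y=x-1$. This change of variable preserves polynomials and degrees. By Proposition~\ref{prop:char2} and Lemma~\ref{lem:special}, applied to $\mathcal O=\Z_{(2)}$, the series $(x-1)S$ has type $(1,3)$ over $\Q$. By \eqref{eq:RS}, so does $(x-1)R_\eps$. Now apply \eqref{eq:linear}.

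(b) For a sequence of signs $\eta$, let $\eta^-$ be obtained by changing its first sign. The definition gives
\[
r_\eta(2j)=r_{\sigma\eta}(j),\qquad r_\eta(2j+1)=\eta_0(-1)^jr_{\sigma\eta}(j)=\eta_0\,r_{(\sigma\eta)^-}(j).
\]
Hence $R_\eta(x)=\eta_0R_{(\sigma\eta)^-}(x^2)+xR_{\sigma\eta}(x^2)$. Take $\eta=\eps^-$, and set
\[
U_n=R_{(\sigma^n\eta)^-},\qquad V_n=R_{\sigma^n\eta},\qquad A_n=\begin{pmatrix}-\eta_n&x\\ \eta_n&x\end{pmatrix}.
\]
Then \eqref{eq:system} holds, $\det A_n=-2\eta_nx$, and the other conditions of Definition~\ref{def:system} are immediate. We have $U_0=R_\eps$, and (a) applies to every $U_n$.
\end{proof}

\subsection{The Baum--Sweet series}

We use the following theorem of Baum and Sweet \cite{BS76}. The unique solution $\theta\in\F_2((1/x))$ of
\begin{equation}\label{eq:cubic}
x\theta^3+\theta+x=0
\end{equation}
is irrational, and its partial quotients have degree at most $2$. In our terms, $\theta$ has type $(1,2)$.

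\begin{prop}\label{prop:bs}
The series $U(x)=\sum_{j\ge0}s(j)x^{-j-1}$ has type $(1,3)$ over $\Q$. It is the series $U_0$ of a stationary ramified system with $k=2$ and $h=1$.
\end{prop}

\begin{proof}
The recursion for $s$ says that $f(z)=\sum_js(j)z^j$ satisfies $f(z)=zf(z^2)+f(z^4)$. We have $U(x)=x^{-1}f(x^{-1})$. With $V(x)=x^{-1}f(x^{-2})$, we get the ramified system
\[
\begin{pmatrix}U(x)\\V(x)\end{pmatrix}=\begin{pmatrix}1&x\\x&0\end{pmatrix}\begin{pmatrix}U(x^2)\\V(x^2)\end{pmatrix}.
\]
The reduction $\theta$ of $xU$ modulo $2$ is nonzero and satisfies $\theta=x^{-1}\theta^2+\theta^4$. It is thus the solution of \eqref{eq:cubic}. By Lemma~\ref{lem:special}, $xU$ has type $(1,2)$ over $\Q$, and \eqref{eq:linear} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:rs} and~\ref{prop:bs}, Theorem~\ref{thm:comparison} applies to each number in the statement, always with $(k,h,\rho,c)=(2,1,1,4)$. This gives the inequality, with an absolute constant. In particular $\xi$ is irrational. As $\Psi_b(q)=o(\log q)$, we get $\mu(\xi)\le2$, and hence $\mu(\xi)=2$.
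\end{proof}

\section{An example and further questions}\label{sec:discussion}

\subsection{The role of the functional equation}

Bounded partial quotients for an automatic series do not force its values to have exponent $2$. Some hypothesis on the system is therefore needed in Theorem~\ref{thm:comparison}.

\begin{example}
Fix $b\ge2$. Let $R$ be the classical Rudin--Shapiro series, and let $S$ be as in \eqref{eq:RS}. Put
\[
G=\sum_{i\ge0}x^{-4^i},\qquad W=(x-b)R+4G=\frac{x-b}{x-1}-2\bigl((x-b)S-2G\bigr).
\]
The coefficients of $W$ form a $2$-automatic sequence. Modulo $2$, the series $(x-b)S-2G$ is the product of $H_{(0,0,\dots)}$ by a nonzero rational function. Boundedness of the partial quotients is preserved by such a multiplication, and by the addition of a rational function. By Proposition~\ref{prop:char2} and Lemma~\ref{lem:special}, $W$ has bounded partial quotients. However, $W(b)=4G(b)$, and the truncations of $G$ show that $\mu(W(b))\ge4$.
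\end{example}

\subsection{Questions}

The Rudin--Shapiro sequence records the parity of the number of occurrences of $11$ in a binary expansion. Longer words lead to systems of higher rank, whereas Lemma~\ref{lem:ramification} concerns a single ratio $v_n/u_n$.

\begin{question}
For a binary word $w$ that begins with $1$, let $N_w(j)$ count the occurrences of $w$ in the binary expansion of $j$. Does $\sum_j(-1)^{N_w(j)}b^{-j}$ always have irrationality exponent $2$?
\end{question}

The exponent $3/4$ in Theorem~\ref{thm:main} results from the two constraints $M_2\le D^2/2$ and $k^n\ge C_0D^2\log D$. We do not claim that it is optimal.

\begin{question}
Can $\Psi_b(q)$ be replaced by $(\lambda\log\lambda)^{1/2}$ in Theorem~\ref{thm:main}, as in the bound of \cite{BZ20} for the Thue--Morse numbers?
\end{question}

\begin{thebibliography}{BHWY16}

\bibitem[AC06]{AC06}
B.~Adamczewski and J.~Cassaigne, \emph{Diophantine properties of real numbers generated by finite automata}, Compos. Math. \textbf{142} (2006), 1351--1372.

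\bibitem[AF26]{AF26}
B.~Adamczewski and C.~Faverjon, \emph{A Liouville-type inequality for values of Mahler M-functions}, preprint arXiv:2604.08208 (2026).

\bibitem[AR09]{AR09}
B.~Adamczewski and T.~Rivoal, \emph{Irrationality measures for some automatic real numbers}, Math. Proc. Cambridge Philos. Soc. \textbf{147} (2009), 659--678.

\bibitem[Bad19]{Bad19}
D.~Badziahin, \emph{On the spectrum of irrationality exponents of Mahler numbers}, J. Th\'eor. Nombres Bordeaux \textbf{31} (2019); arXiv:1806.02946.

\bibitem[BG06]{BG06}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem[BHWY16]{BHWY16}
Y.~Bugeaud, G.-N.~Han, Z.-Y.~Wen and J.-Y.~Yao, \emph{Hankel determinants, Pad\'e approximations, and irrationality exponents}, Int. Math. Res. Not. IMRN (2016), no.~5, 1467--1496.

\bibitem[BS76]{BS76}
L.~E.~Baum and M.~M.~Sweet, \emph{Continued fractions of algebraic power series in characteristic $2$}, Ann. of Math. (2) \textbf{103} (1976), 593--610.

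\bibitem[Bug11]{Bug11}
Y.~Bugeaud, \emph{On the rational approximation to the Thue--Morse--Mahler numbers}, Ann. Inst. Fourier \textbf{61} (2011), 2065--2076.

\bibitem[BZ20]{BZ20}
D.~Badziahin and E.~Zorin, \emph{On the irrationality measure of the Thue--Morse constant}, Math. Proc. Cambridge Philos. Soc. \textbf{168} (2020); arXiv:1707.06677.

\bibitem[Chu84]{Chu84}
G.~V.~Chudnovsky, \emph{On some applications of diophantine approximations}, Proc. Natl. Acad. Sci. USA \textbf{81} (1984), 1926--1930.

\bibitem[FR23]{FR23}
S.~Fischler and T.~Rivoal, \emph{Rational approximations to values of $E$-functions}, preprint (2023).

\bibitem[GWW14]{GWW14}
Y.-J.~Guo, W.~Wu and Z.-X.~Wen, \emph{On the irrationality exponent of the regular paperfolding numbers}, Linear Algebra Appl. \textbf{446} (2014), 237--264.

\bibitem[Han16]{Han16}
G.-N.~Han, \emph{Hankel continued fraction and its applications}, Adv. Math. \textbf{303} (2016), 295--321.

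\bibitem[MT81]{MT81}
M.~Mend\`es France and G.~Tenenbaum, \emph{Dimension des courbes planes, papiers pli\'es et suites de Rudin--Shapiro}, Bull. Soc. Math. France \textbf{109} (1981), 207--215.

\bibitem[MW18]{MW18}
L.~M\'erai and A.~Winterhof, \emph{On the $N$th linear complexity of automatic sequences}, J. Number Theory \textbf{187} (2018), 415--429.

\bibitem[Osg75]{Osg75}
C.~F.~Osgood, \emph{Effective bounds on the ``diophantine approximation'' of algebraic functions over fields of arbitrary characteristic and applications to differential equations}, Indag. Math. \textbf{37} (1975), 105--119.

\bibitem[Roq21]{Roq21}
J.~Roques, \emph{On the local structure of Mahler systems}, Int. Math. Res. Not. IMRN (2021), no.~13, 9937--9957.

\end{thebibliography}

\end{document}
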